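\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\crn}{cr}
\newcommand{\etal}{\emph{et al.}}

\title{\MakeUppercase{Tight Area Bounds for Multilayer Grid Layouts without Contact Cuts}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the printed-circuit-board model of Aggarwal, Klawe and Shor, in which a graph is laid out on several layers of a grid, each vertex is present on all layers, and each edge must stay on one layer. They showed in 1991 that an $n$-vertex graph of thickness $k$ has a $k$-layer layout of area $O(n^2)$ if $k=2$, and of area $O(n^3)$ in general. This left the worst-case area for $k\ge3$ between $n^2$ and $n^3$. We show that it is $\Theta(n^{3-2/k})$. We also show that, for graphs of maximum degree $\Delta\ge5$ on a sufficiently large constant number of layers, the worst-case area is $\Theta(n^{3-4/\Delta})$. Both lower bounds hold for any constant number of layers, even if $n/\log n$ edges may change layers. Finally, we reduce the area of two-layer layouts of bounded-degree planar graphs from $O(n^{3/2}\log^2n)$ to $O(n\log^2n)$.
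\end{abstract}

\section{Introduction}

Suppose that a circuit is to be printed on a board with several layers. Its terminals are pins that pass through the whole board, and its wires run along grid lines. Two wires may cross only if they are on different layers. We are free to decide where the pins go, and we want the board to be small.

If a wire may change layers, through a \emph{contact cut} (or via), then two layers and quadratic area suffice for every circuit of bounded degree. Contact cuts take up space and are a source of faults, which led Aggarwal \etal\ \cite{akllw85,aks} to ask what it costs to do without them. The number of layers needed is then the \emph{thickness} of the circuit, that is, the least number of planar graphs of which it is the union. The area is harder to determine. With two layers, one layer can dictate the rows of the pins and the other can dictate their columns. With three or more layers there are not enough coordinates to go around, and a placement that suits one layer may force the wires of another to wind back and forth among the pins. This paper determines the cost of the best compromise.

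\subsection{Formal Problem Statement and Main Results}

We regard $\mathbb Z^2$ as a graph, the \emph{grid}, in which points at distance one are adjacent. An \emph{$\ell$-layer layout} of a graph $G$ assigns to each vertex a nonempty connected set of grid points, its \emph{node}, and to each edge a layer in $\{1,\ldots,\ell\}$ and a grid path, its \emph{wire}. We require that (1)~the nodes are pairwise disjoint; (2)~the wire of $uv$ has one endpoint in the node of $u$, the other in the node of $v$, and no further point in any node; and (3)~wires on the same layer share no points other than endpoints. The \emph{area} is the number of grid points in the smallest axis-parallel rectangle that contains the layout.

\medskip
\noindent\textbf{Main Results:} {\itshape
\begin{enumerate}
\item For $k\ge3$, every $n$-vertex graph of thickness at most $k$ has a $k$-layer layout of area $O(n^{3-2/k})$. For any fixed $k$ and $\ell$, some such graphs need area $\Omega(n^{3-2/k})$ on $\ell$ layers.
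\item For fixed $\Delta\ge5$, every $n$-vertex graph of maximum degree $\Delta$ has a $\binom{\Delta+1}{2}$-layer layout of area $O(n^{3-4/\Delta})$. For any fixed $\ell$, almost all $\Delta$-regular graphs need area $\Omega(n^{3-4/\Delta})$ on $\ell$ layers.
\item Every $n$-vertex planar graph of bounded degree has a two-layer layout of area $O(n\log^2n)$.
\end{enumerate}}

For example, the worst-case area is $\Theta(n^{7/3})$ for thickness three, $\Theta(n^{5/2})$ for thickness four, and $\Theta(n^{11/5})$ for maximum degree five. Graphs of maximum degree four have thickness at most two, so five is the first degree at which quadratic area fails.

These results do not depend on how nodes are modelled. The lower bounds allow nodes of any shape. In the upper bounds, the node of $v$ is a rectangle with at most $\max\{1,\deg v\}$ points on each side. Appendix~\ref{app:points} shows that all nodes can be made single points, provided that no vertex has more than four edges on one layer.

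\subsection{Related Work}

The model is due to Aggarwal, Klawe, Lichtenstein, Linial and Wigderson \cite{akllw85}. They proved that graphs of thickness two have two-layer layouts of area $O(n^2)$, that this is tight, and that area $O(n^{1.6})$ suffices for planar graphs of bounded degree. Aggarwal, Klawe and Shor \cite{aks} improved the last bound to $O(n^{3/2}\log^2n)$ and gave $k$-layer layouts of area $O(n^3)$ for graphs of thickness $k$. Cubic area is necessary when the positions of the nodes are prescribed \cite{akllw91,aks}. When the positions are free, we know of no earlier bounds for $k\ge3$ better than $\Omega(n^2)$ and $O(n^3)$.

Leiserson \cite{leiserson} and Valiant \cite{valiant} laid out planar graphs of degree four in area $O(n\log^2n)$ using contact cuts freely. Our third result attains their bound with no contact cuts. Unlike the first two results, it is not claimed to be tight.

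A related question concerns bends rather than area. Pach and Wenger \cite{pw} showed that drawing a planar graph at prescribed points takes $\Theta(n)$ bends per edge in the worst case. Durocher and Mondal \cite{dm} drew graphs of thickness $k$ on $k$ layers with a sublinear number of bends per edge. Their drawings have polynomial area, and they leave compact grid drawings to future work.

We borrow a device from Aloupis \etal\ \cite{aloupis}, who use it to connect $k$ drawings of a disconnected graph in a compatible way. They represent an object by the vector of its ranks in $k$ orders, so that objects with nearby vectors are cheap to join in all $k$ drawings at once, and then take a short path through these vectors. We need a two-dimensional arrangement in place of a path. Ours is a discrete relative of the H\"older maps from a square onto a cube \cite{shchepin,bp}, although we use no result about such maps. Other borrowed techniques are credited where they appear.

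\subsection{Outline}

We replace each planar layer by a \emph{ribbon} of $O(n)$ parallel tracks, in which each vertex owns an interval of tracks. To draw the layer, it is enough to route the tracks disjointly so that each passes through the node of its owner.

The positions of a vertex in the $k$ ribbons define a point of a $k$-dimensional cube. By subdividing this cube, we group the vertices into blocks of at most $1,4,16,\ldots$ vertices. A block at level $j$ owns tracks only in a window of width $O(s5^{j/k})$ of each ribbon, where $s=n^{1-1/k}$. We lay out a block by arranging its four sub-blocks in a square and steering around each one the tracks that lie outside its window. The side lengths therefore satisfy $L_j=2L_{j-1}+O(s5^{j/k})$. Since $5^{1/k}<2$ for $k\ge3$, the whole layout has side $O(s\sqrt n)$.

For the lower bound, we show that a layout of area $ns^2$ yields one order of the vertices such that the path in this order has $O(sn)$ crossings with every layer. Given the order, there are only $2^{O(n)}s^m$ possible graphs with $m$ edges. This is too few unless $s$ is large.

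Section~\ref{sec:two} introduces ribbons and treats two layers. Section~\ref{sec:general} proves the upper bounds for three or more layers, and Section~\ref{sec:lower} proves the lower bounds.

\section{Upper bounds for two layers}\label{sec:two}

We begin with two layers, where the only tools needed are ribbons and separators.

\subsection{Ribbons}

Every planar graph $H$ has a plane drawing in which the vertices lie on a vertical line, the \emph{spine}, and the interior of each edge meets the spine at most once, in a crossing \cite{kw,ddlw}. Take such a drawing and stretch each vertex into a short segment of the spine, so that its edges end at distinct points. Number the points where edges meet the spine $1,\ldots,w$ from bottom to top, and call these numbers \emph{tracks}. Then $w\le3|E(H)|\le9|V(H)|$. Each vertex $v$ owns an interval $I(v)$ of $\deg_H v$ tracks, and these intervals are disjoint. The arcs to the left of the spine form a noncrossing partial matching of the tracks, and so do the arcs to the right. The tracks, the intervals and the two matchings form a \emph{ribbon} for $H$. Stacking ribbons for the components of $H$, in any order, gives a ribbon for $H$.

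Suppose that some vertices have been given nodes. A \emph{rail} for track $t$ is a grid path that meets the node of $v$ in a nonempty subpath if $t\in I(v)$, and avoids it otherwise. Rails on one layer are always required to be disjoint.

Suppose further that the left ends of the rails lie in one column, in consecutive rows and in the order of the tracks, with free space to their left. We \emph{close} the ribbon on the left as follows. For each pair $a<b$ of the left matching, join the ends of rails $a$ and $b$ by going $b-a$ steps left, $b-a$ steps up, and $b-a$ steps right. These paths are disjoint, since an inner pair has a smaller difference than a pair enclosing it. They use only the rows of the ribbon and fewer than $w$ new columns. Closing on the right is symmetric. Once all vertices have nodes, all tracks have rails and both ends are closed, the layer contains a wire for every edge of $H$. The unused parts of the rails are discarded.

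We often move a bundle of $w$ parallel paths along a rectilinear corridor of width $w$, with the paths forming nested L-shapes at each corner. If the bundle is heading right both when it enters and when it leaves the corridor, then its bottom-to-top order is the same at both ends.

\subsection{Crossbars}

The following is a version of the familiar row-and-column construction for two planar graphs; see \cite{aks,ek}.

\begin{lemma}\label{lem:crossbar}
Let $H$ be a planar graph with nonempty vertex set $S$. Let $R_0,\ldots,R_K$ be ribbons, with $w$ tracks in total, for pairwise vertex-disjoint planar graphs, which may have vertices outside $S$. In a square of side $O(|S|+w)$ one can place rectangular nodes for $S$, lay out $H$ on layer~2, and draw horizontal rails for $R_0,\ldots,R_K$ on layer~1. The rails occupy consecutive rows, in order, and there is room to close any of the ribbons at either end.
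\end{lemma}

\begin{proof}
Give the tracks of $R_0,\ldots,R_K$ consecutive rows, and give the tracks of a ribbon for $H$ consecutive columns. A vertex of $S$ owns tracks in at most one $R_a$, so it owns an interval of rows. It also owns an interval of columns. If either interval is empty, replace it by a new row or column used by that vertex alone. The node of the vertex is the product of its two intervals. Each track is now a rail. Close the ribbon of $H$ above and below all the rows, and leave $w$ columns on each side.
\end{proof}

We call this square a \emph{crossbar}. With $K=0$ it gives the known $O(n^2)$ bound for thickness two.

\subsection{Layouts of planar graphs}

Let $G$ be a planar graph of maximum degree at most $\Delta$. In this subsection, constants depend on $\Delta$. Put $q=2\Delta(\Delta+1)$ and $K=q^2$. We split $G$ recursively along separators that are thick enough to be drawn as crossbars. The decomposition is a tree-partition in the style of Ding and Oporowski \cite{do}, balanced by splitting a necklace as in the work of Bhatt and Leighton \cite{bl}.

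Two known facts are needed. First, the vertices of any $N$-vertex subgraph of $G$ can be ordered so that at most $c\sqrt N$ edges join any prefix to the remaining vertices. Indeed, by the theorem of Lipton and Tarjan \cite{lt}, deleting $O(\sqrt N)$ vertices leaves two nonadjacent parts of size at most $2N/3$. Order the parts recursively and put the deleted vertices between them. Second, suppose that a sequence of beads has two colours, and that the number of beads of each colour is divisible by $K$. Alon \cite{alon} proved that it can be cut in at most $2(K-1)$ places so that the pieces form $K$ groups, each with the same number of beads of each colour.

\begin{lemma}\label{lem:split}
There is a constant $\beta$ with the following property. Let $j\ge1$ and $X\subseteq U\subseteq V(G)$, where $|U|\le q^{2j}$ and $|X|\le\beta q^j$. Then $U$ is the disjoint union of sets $S,U_1,\ldots,U_K$ such that
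\begin{enumerate}
\item $|S|=O(q^j)$, and $S$ contains $X$ and every neighbour of $X$ in $U$;
\item for $a\ne b$, no edge joins $U_a$ to $U_b$, and no vertex of $S$ has neighbours in both; and
\item $|U_a|\le q^{2(j-1)}$, and at most $\beta q^{j-1}$ vertices of $U_a$ have a neighbour in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ consist of $X$ and its neighbours in $U$, so $|Y|\le(\Delta+1)\beta q^j$. Order $U$ as above and append dummy beads to reach length $q^{2j}$. Colour red the beads of $Y$ and fewer than $K$ others, so that the number of red beads is divisible by $K$. Alon's theorem partitions $U$ into sets $T_1,\ldots,T_K$ with $|T_a|\le q^{2(j-1)}$ and $|T_a\cap Y|\le|Y|/K+1$. At most $2Kcq^j$ edges join different sets. Let $Z$ be the set of their endpoints, and put $S=Y\cup Z$ and $U_a=T_a\setminus S$.

The first property is immediate. All neighbours in $U$ of a vertex of $U_a$ lie in $T_a$, which gives the second. It also shows that the number of vertices of $U_a$ with a neighbour in $S$ is at most
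\[
\Delta|S\cap T_a|\le\Delta\bigl((\Delta+1)\beta q^{j-2}+1+4Kcq^j\bigr)\le\tfrac12\beta q^{j-1}+\Delta(1+4Kc)q^j .
\]
The third property follows with $\beta=2q\Delta(1+4Kc)$.
\end{proof}

\begin{theorem}\label{thm:planar}
Every $n$-vertex planar graph of bounded degree has a two-layer layout of area $O(n\log^2n)$.
\end{theorem}

\begin{proof}
For $U\subseteq V(G)$, let $B(U)$ be the graph formed by the edges with exactly one endpoint in $U$, and fix a ribbon for it. Let $X(U)$ be the set of vertices of $B(U)$ that lie in $U$. We prove the following by induction on $j$, for suitable numbers $L_j$. If $|U|\le q^{2j}$ and $|X(U)|\le\beta q^j$, then a square of side $L_j$ can hold a two-layer layout of $G[U]$ together with rails for $B(U)$. These rails lie on layer~1, avoid the wires of that layer, enter through the left side in order in consecutive rows, and are closed on the right.

The empty set needs nothing, and for $j=0$ Lemma~\ref{lem:crossbar} gives $L_0=O(1)$. For $j\ge1$, apply Lemma~\ref{lem:split} with $X=X(U)$. Every edge leaving $U_a$ ends in $S$, so the induction hypothesis provides a square for each $U_a$. By the first two properties, the graphs $B(U),B(U_1),\ldots,B(U_K)$ are pairwise vertex-disjoint. Their ribbons $R_0,\ldots,R_K$ have $O(q^j)$ tracks in total. Build a crossbar for $G[S]$ and these ribbons (it is empty if $S$ is). Within it, close $R_0$ on the right and $R_1,\ldots,R_K$ on the left. Put the crossbar in the lower left corner of the new square.

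To its right, arrange the squares of $U_1,\ldots,U_K$ in a $q\times q$ array, row by row from the bottom, with streets of width $O(q^j)$ between and around them. The ribbons $R_1,\ldots,R_K$ leave the crossbar as one bundle. For each row in turn, lead the bundle up the left side of the array, then to the right just above the row, and then back to the left in a separate lane below the next row. Just before the bundle passes over the square of $U_a$, its lowest ribbon is $R_a$. Let $R_a$ turn down along the left side of this square and then turn right to meet its continuation there.

No two paths cross, and each $R_a$ with $a\ge1$ is now closed at both ends. Every edge of $G[U]$ lies in $G[S]$, in some $G[U_a]$, or in some $B(U_a)$, so it has a wire. This completes the induction, with $L_j\le qL_{j-1}+O(q^j)$ and hence $L_j=O((j+1)q^j)$. Finally, take $U=V(G)$ and the least $j$ with $q^{2j}\ge n$. The side is $O(\sqrt n\log n)$.
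\end{proof}

\section{Upper bounds for any number of layers}\label{sec:general}

Throughout this section, $G_1,\ldots,G_\ell$ are planar graphs on a common set $V$ of $n\ge2$ vertices, and $G_i$ is to be drawn on layer $i$. We fix a ribbon for each $G_i$ and write $I_i(v)$ for the interval that $v$ owns in it.

\subsection{Modules}

For $U\subseteq V$, let $W_i(U)$ be the smallest, possibly empty, interval of tracks that contains $I_i(v)$ for all $v\in U$. Define
\[
\spn(U)=\max_i|W_i(U)|\le9n .
\]
A \emph{module} for $U$ with \emph{windows} $W_i\supseteq W_i(U)$, where each $W_i$ is an interval of tracks, is a rectangle $[0,a]\times[0,b]$ that contains disjoint nodes for the vertices of $U$ and, on each layer $i$, disjoint rails for the tracks of $W_i$. The rail of the $t$th track of $W_i$ runs from $(0,t)$ to $(a,t)$. The \emph{side} of the module is $\max\{a,b\}$. Unless we say otherwise, the windows are the intervals $W_i(U)$.

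A single vertex $v$ has a module of side at most $\spn(\{v\})+2$, in which the node is a vertical segment and the rails are horizontal. We build larger modules in two steps.

The first step \emph{widens} a module. Suppose that an $a\times b$ module has windows $W_i'$, and that we want windows $W_i\supseteq W_i'$ of size at most $w$. Translate the module by $(w+1,w+1)$. This translation is the same on all layers. Now consider one layer $i$. Number the tracks of $W_i$ from $1$, and let those of $W_i'$ be $\alpha+1,\ldots,\alpha'$ (with $\alpha=\alpha'=0$ if $W_i'$ is empty). Set
\[
y(t)=\begin{cases}t&\text{if }t\le\alpha,\\ w+1+t-\alpha&\text{if }\alpha<t\le\alpha',\\ w+1+b+t&\text{if }t>\alpha'.\end{cases}
\]
Route track $t$ along the polyline
\[
(0,t),\quad(w+1-t,\,t),\quad(w+1-t,\,y(t)),\quad(w+1,\,y(t)).
\]
These polylines are disjoint, because $y$ is increasing, $y(t)\ge t$, and higher tracks turn upward in earlier columns. The tracks of $W_i'$ arrive at their rails in the old module. The others continue horizontally below or above it. A mirror image of these polylines returns each track to its original height. The result is an $(a+2w+2)\times(b+2w+1)$ module with windows $W_i$.

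The second step joins modules that have the same windows, and gives the following lemma.

\begin{lemma}\label{lem:array}
There is an absolute constant $c$ with the following property. Let $U$ be the disjoint union of at most $q^2$ sets, each with a module of side at most $L$. If $w\ge\max\{1,\spn(U)\}$, then $U$ has a module of side at most $q(L+cw)$.
\end{lemma}

\begin{proof}
Widen each module to the windows $W_i(U)$, so that its side is $L+O(w)$. Arrange the modules in at most $q$ rows of at most $q$ modules each, aligned at the bottom within a row. Join neighbours in a row by horizontal unit segments. From the right end of a row, lead the rails up, back to the left in a lane above that row, up again, and to the right into the next row. From the right end of the top row, lead them down a separate lane at the far right, and turn them to the right at heights $1,2,\ldots$. The corridors have width $O(w)$, contain no nodes, and preserve the order of the tracks. They add $O(w)$ to the width and $O(qw)$ to the height. Each track passes through each widened module exactly once, so it is a rail for $U$.
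\end{proof}

Given a module of side $L$ for $V$, we can widen it to include all tracks and then close every ribbon. This gives a layout of area $O((L+n)^2)$, so it remains to find a small module for $V$.

\subsection{Grouping the vertices}

The next lemma turns a hierarchy of sets of small span into a module. Its hypothesis bounds the number of classes at each level, but not their sizes. Let $h=\lfloor\log_5n\rfloor$.

\begin{lemma}\label{lem:group}
Let $\rho\ge5/2$, $s=n^{1-1/\rho}$ and $D\ge1$. Let $\mathcal P_0,\ldots,\mathcal P_h$ be partitions of a set $U\subseteq V$, each refining the next. Suppose that $\mathcal P_j$ has at most $n/5^j$ classes, each of span at most $Ds5^{j/\rho}$. Then $U$ has a module of side $O(Ds\sqrt n)$, where the constant is absolute.
\end{lemma}

\begin{proof}
We define \emph{$j$-blocks}, each contained in a class of $\mathcal P_j$. The $0$-blocks are the single vertices. For $j\ge1$, divide the $(j-1)$-blocks within each class of $\mathcal P_j$ into groups of four, with at most one smaller group per class. The union of each group is a $j$-block. The number $N_j$ of $j$-blocks satisfies $N_j\le N_{j-1}/4+n/5^j$, so
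\[
4^hN_h\le n\sum_{j\ge0}(4/5)^j=5n .
\]
By Lemma~\ref{lem:array} with $q=2$, every $j$-block has a module of side at most $L_j$, where $L_0=Ds+2$ and $L_j=2(L_{j-1}+cDs5^{j/\rho})$. Since $5^{1/\rho}\le5^{2/5}<2$,
\[
L_h\le2^h\Bigl(L_0+2cDs\sum_{j\ge1}(5^{2/5}/2)^j\Bigr)=O(2^hDs).
\]
Also $\spn(U)\le9n=9sn^{1/\rho}\le9s2^{h+1}$. Apply Lemma~\ref{lem:array} to the $h$-blocks with $q=\lceil\sqrt{5n}/2^h\rceil$. As $4^h\le n$, we have $q=O(\sqrt n/2^h)$, and the side is $O(Ds\sqrt n)$.
\end{proof}

Our partitions will come from a map $x\colon U\to[0,1)^d$. For $0\le j\le h$, let $g_j$ be the largest power of two (possibly $1$) with $g_j^d\le n/5^j$, so that
\begin{equation}\label{eq:mesh}
1/g_j<2(5^j/n)^{1/d}.
\end{equation}
Divide $[0,1)^d$ into half-open cubes of side $1/g_j$, and let $\mathcal P_j$ consist of their nonempty preimages. These \emph{dyadic partitions} of $x$ are nested, and $\mathcal P_j$ has at most $n/5^j$ classes.

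\subsection{Layouts of graphs of thickness $k$}

\begin{theorem}\label{thm:thickness}
Let $k\ge3$, and let $G_1,\ldots,G_k$ be planar graphs on the same $n$ vertices. There is a $k$-layer layout with $G_i$ on layer $i$ whose area is $O(n^{3-2/k})$. The constant does not depend on $k$.
\end{theorem}

\begin{proof}
Let $s=n^{1-1/k}$. Call a vertex \emph{light} if its degree in every $G_i$ is at most $s$, and \emph{heavy} otherwise. As in \cite{aloupis}, we represent a light vertex by its ranks. Put $x_i(v)=(\min I_i(v)-1)/(9n)$, or $x_i(v)=0$ if $I_i(v)$ is empty. Take the dyadic partitions of $x=(x_1,\ldots,x_k)$. By \eqref{eq:mesh}, a class of $\mathcal P_j$ has span at most
\[
9n/g_j+s\le19s5^{j/k}.
\]
Lemma~\ref{lem:group}, with $\rho=k$, gives a module of side $O(n^{3/2-1/k})$ for the light vertices.

The degrees in a planar graph sum to less than $6n$, so the number $r$ of heavy vertices is at most $\min\{n,6kn^{1/k}\}$. We claim that $r=O(n^{1-2/k})$, uniformly in $k$. For $k=3$ this is immediate. For $4\le k<\log_2n$, we have $k=O(n^{1/4})=O(n^{1-3/k})$. For $k\ge\log_2n$, we have $n\le4n^{1-2/k}$. This proves the claim. Each heavy vertex has a module of side $O(n)$, so Lemma~\ref{lem:array} gives one of side $O(n\sqrt r)=O(n^{3/2-1/k})$ for all of them.

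A last application of Lemma~\ref{lem:array} combines the two modules into a module for $V$. Since $n\le n^{3/2-1/k}$, its side is $O(n^{3/2-1/k})$, and the theorem follows.
\end{proof}

\subsection{Layouts of graphs of bounded degree}

By Petersen's theorem, a graph of maximum degree $2k$ is the union of $k$ graphs of maximum degree at most two. For even $\Delta\ge6$, Theorem~\ref{thm:thickness} therefore gives area $O(n^{3-4/\Delta})$ on $\Delta/2$ layers. For odd $\Delta$, rounding up would lose a power of $n$. We avoid the loss with an idea that Alon and Capalbo \cite{ac} used for universal graphs: cover every edge twice by $\Delta$ sparse subgraphs, and give each subgraph one coordinate.

\begin{theorem}\label{thm:degree}
For fixed $\Delta\ge5$, every $n$-vertex graph $G$ of maximum degree at most $\Delta$ has a $\binom{\Delta+1}{2}$-layer layout of area $O(n^{3-4/\Delta})$.
\end{theorem}

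\begin{proof}
We may assume that $n$ is large. A \emph{pseudoforest} is a graph with at most one cycle in each component. The pseudoforests in $G$ are the independent sets of a matroid on $E(G)$, the bicircular matroid. The rank of an edge set is the sum of $\min\{n',m'\}$ over its components, where $n'$ and $m'$ count the vertices and edges of a component. Replace each element of this matroid by two parallel elements. Since $2m'\le\Delta\min\{n',m'\}$, every set in the new matroid has size at most $\Delta$ times its rank. By Edmonds' theorem \cite{edmonds}, a matroid with this property can be partitioned into $\Delta$ independent sets. Hence there are spanning pseudoforests $F_1,\ldots,F_\Delta$ such that every edge of $G$ lies in exactly two of them.

Let $p=\lceil n^{2/\Delta}\rceil$ and $s=n^{1-2/\Delta}$. From each $F_a$ we delete $O(n/p)=O(s)$ edges so that the remaining components, called \emph{pieces}, have at most $p$ vertices. To do so, first turn each component with more than $p$ vertices into a rooted tree by deleting at most one edge. While a tree has more than $p$ vertices, take a lowest vertex whose subtree has more than $p$ vertices, and cut off its largest child subtree. That subtree has between $p/\Delta$ and $p$ vertices.

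We now assign layers. An edge that was deleted from some $F_a$ goes to a layer $G_a$, for one such $a$. Every other edge goes to the layer $G_{ab}$, where $F_a$ and $F_b$ are the two pseudoforests that contain it and $a<b$. This makes $\binom{\Delta+1}{2}$ layers, all of them pseudoforests and hence planar.

Give each piece of each $F_a$ an independent uniform random number in $[0,1)$, and let $x_a(v)$ be the number of the piece of $F_a$ containing $v$. We use the dyadic partitions of $x=(x_1,\ldots,x_\Delta)$. We claim that, with positive probability, the following holds for all $a<b$: each dyadic square of side $1/g_0$ contains $(x_a(v),x_b(v))$ for only $O(n/g_0^2)$ vertices $v$.

Fix $a$ and $b$. A vertex shares a piece of $F_a$ or $F_b$ with fewer than $2p$ others, so we can colour $V$ with $2p$ colours in such a way that vertices of one colour share no such piece. The points $(x_a(v),x_b(v))$ of one colour are then independent and uniform. By the Chernoff bound, a sum of independent indicators with mean $\mu$ is at least $t$ with probability at most $2^{-t}$, for any $t\ge6\mu$. Thus a colour used on $n'$ vertices contributes more than $6n'/g_0^2+3\log_2n$ points to a given square with probability at most $n^{-3}$. There are $O(pg_0^2)=O(n)$ choices of $a$, $b$, a colour and a square. With positive probability, then, every square receives at most
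\[
6n/g_0^2+6p\log_2n=O(n/g_0^2)
\]
points. Here we used $n/g_0^2\ge n^{3/5}$ and $p=O(n^{2/5})$. Fix such an outcome. By summing, each dyadic square of side $1/g_j$ receives $O(n/g_j^2)$ points.

The pair $(x_a,x_b)$ is constant on each component of $G_{ab}$. Order the components by a depth-first traversal of the dyadic squares, so that those in any square of side $1/g_j$ are consecutive, and stack their ribbons in this order. A pseudoforest has no more edges than vertices. By \eqref{eq:mesh}, the components in one such square therefore occupy an interval of $O(n/g_j^2)=O(s5^{2j/\Delta})$ tracks. A class of $\mathcal P_j$ projects into a single such square. Moreover, the whole ribbon of each $G_a$ has only $O(s)$ tracks. Every class of $\mathcal P_j$ thus has span $O(s5^{2j/\Delta})$, and Lemma~\ref{lem:group}, with $\rho=\Delta/2$, gives a module of side $O(n^{3/2-2/\Delta})$ for $V$.
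\end{proof}

\section{Lower Bounds}\label{sec:lower}

We show that small layouts can represent too few graphs. Comparing such a count with the number of regular graphs is a standard strategy; see, for example, Bar\'at, Matou\v sek and Wood \cite{bmw}. To obtain the right exponent, we must pay for the placement of the nodes only once, and only with a permutation. The first lemma does this, using strips as in Few's bound for short tours \cite{few}. We write $\crn(F)$ for the crossing number of a graph $F$.

\begin{lemma}\label{lem:order}
Consider a layout of area $A$ with $n$ nodes, in which the graph $G_i$ on each layer has maximum degree at most $\Delta$. There is a path $P$ on the same $n$ vertices such that $\crn(G_i\cup P)\le(\Delta+4)\sqrt{nA}$ for every $i$.
\end{lemma}

\begin{proof}
Let the layout lie in $[1,a]\times[1,b]$, where $ab=A\ge n$, and add an empty row $0$ and an empty column $0$. Put $g=\lceil\sqrt{A/n}\rceil$. Form a connected subgraph of the grid from row $0$, the columns whose index is divisible by $g$, and, for each node, a horizontal segment from one of its points leftward to the nearest such column. This subgraph has at most $A/g+n(g-1)\le2\sqrt{nA}$ points in $[1,a]\times[1,b]$.

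Contract each node of the layout to a single vertex and delete the resulting loops. The grid becomes a plane multigraph in which the wires of layer $i$ form a plane drawing of $G_i$. Let $T$ be a spanning tree of the image of our subgraph, and let $\gamma$ be the boundary of a thin neighbourhood of $T$. This simple closed curve avoids the edges of $T$. It crosses any other edge once for each of that edge's endpoints in $T$. On layer $i$, a contracted node is incident to at most $\Delta$ wire edges, and any other point to at most two. So $\gamma$ crosses the wires of layer $i$ at most $4\sqrt{nA}+\Delta n$ times.

At each contracted node, pull $\gamma$ inward between two consecutive edges until it touches the node. This creates no crossings. Let $P$ visit the vertices in their order along $\gamma$. Neither $\gamma$ nor $P$ depends on $i$, and $\gamma$ contains the required drawing of $P$.
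\end{proof}

The second lemma says that, once $P$ is known, each edge has only $O(s)$ choices on average. It relies on an inequality of Pach, Shahrokhi and Szegedy \cite{pss}: the vertices of any graph $F$ with at least two vertices can be split into two parts, each with at most two thirds of the vertices, that are joined by
\begin{equation}\label{eq:pss}
O\Bigl(\bigl(\crn(F)+\textstyle\sum_v(\deg_Fv)^2\bigr)^{1/2}\Bigr)
\end{equation}
edges. Pach and Wenger \cite{pw} use the same inequality for their lower bound on bends.

\begin{lemma}\label{lem:count}
For every $\Delta$ there is a constant $C$ with the following property. Let $s\ge1$ and let $P$ be a path on $n$ vertices. At most $C^ns^m$ graphs $H$ on these vertices have $m$ edges, maximum degree at most $\Delta$, and $\crn(H\cup P)\le sn$.
\end{lemma}

\begin{proof}
Let $F=H\cup P$, let $n_j=(2/3)^jn$, and let $J\ge0$ be the least integer with $n_J\le2s$. We define partitions $\mathcal Q_0,\ldots,\mathcal Q_J$ of the vertices, where $\mathcal Q_0$ has one class. In round $j$, for $1\le j\le J$, we obtain $\mathcal Q_j$ by applying \eqref{eq:pss} to the subgraph of $F$ induced by each class of $\mathcal Q_{j-1}$ with more than $n_j$ vertices. Note that $n_j>s(3/2)^{J-j}\ge1$ in every round. By induction, the classes of $\mathcal Q_j$ have at most $n_j$ vertices.

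Fewer than $n/n_j$ classes are split in round $j$. They induce disjoint subgraphs of $F$, whose crossing numbers and squared degrees sum to $O(sn)$. By the Cauchy--Schwarz inequality, the number of edges of $F$ cut in round $j$ is
\begin{equation}\label{eq:cut}
O\bigl(\sqrt{(n/n_j)\,sn}\bigr)=O(n\lambda^{J-j}),\qquad\text{where }\lambda=\sqrt{2/3}.
\end{equation}

We first count the possible sequences of partitions. In round $j$, give each vertex a bit that records its side of the split, or $0$ if its class is not split. These bits and $\mathcal Q_{j-1}$ determine $\mathcal Q_j$. Read along $P$, the bits change only at edges of $P$ that were cut in rounds $1,\ldots,j$. By \eqref{eq:cut}, there are at most $b=c'n\lambda^{J-j}$ changes, for a constant $c'$. For any $0<z\le1$, the number of such bit strings is at most
\[
2\sum_{t\le b}\binom nt\le2z^{-b}(1+z)^n\le2\exp(b/z+nz).
\]
With $z=\lambda^{(J-j)/2}$, this is $2\exp(O(n\lambda^{(J-j)/2}))$. The exponents form a geometric series and $J=O(\log n)$, so there are $2^{O(n)}$ sequences of partitions.

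We next describe $H$, given the partitions. Direct each edge forward along $P$, and list the edges in the order of their tails. The out-degrees determine all the tails, and there are at most $(\Delta+1)^n$ choices for them. For an edge $e$, let $t(e)\ge0$ be the least integer such that both ends of $e$ lie in one class of $\mathcal Q_{J-t(e)}$. If $t(e)\ge1$, then $e$ was cut in round $J-t(e)+1$, so \eqref{eq:cut} gives
\[
\sum_et(e)=O\Bigl(n\sum_{t\ge1}t\lambda^{t-1}\Bigr)=O(n).
\]
Since $m\le\Delta n/2$, there are at most $\binom{m+O(n)}{m}=2^{O(n)}$ choices for the list of values $t(e)$. Finally, the head of $e$ lies in a known class with at most $2s(3/2)^{t(e)}$ vertices. The number of choices for all the heads is thus at most $(2s)^m(3/2)^{O(n)}=2^{O(n)}s^m$.
\end{proof}

The two lemmas give a lower bound that applies to all dense enough subgraphs of a random regular graph at once.

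\begin{theorem}\label{thm:lower}
For all $\Delta\ge5$ and $\ell\ge1$ there is an $\varepsilon>0$ such that all but a $2^{-n}$ fraction of the $\Delta$-regular graphs $G$ on $n$ labelled vertices have the following property, provided that $n$ is large and $\Delta n$ is even. For every spanning subgraph of $G$ with $m\ge2n$ edges, every $\ell$-layer layout has area greater than $\varepsilon^2n^{3-2n/m}$.
\end{theorem}

\begin{proof}
Let $\delta=(\Delta+4)\varepsilon$, and assume $\delta\le1$. Fix $m$, and put $s=\delta n^{1-n/m}$, which is at least $1$ for large $n$. We count the graphs $G$ that violate the property for this $m$. Take an offending layout, with $m_i$ edges on layer $i$. Lemma~\ref{lem:order} gives a path $P$ with $\crn(G_i\cup P)\le sn$ for all $i$.

There are at most $n^n$ choices for $P$ and at most $(m+1)^\ell$ for $m_1,\ldots,m_\ell$. By Lemma~\ref{lem:count}, there are then at most $\prod_iC^ns^{m_i}=C^{\ell n}s^m$ choices for the graphs on the layers. The other $u=\Delta n/2-m$ edges of $G$ can be chosen in at most $n^{2u}/u!\le n^ue^n$ ways. The product of these numbers is
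\[
2^{O(n)}\,n^n\,\delta^mn^{m-n}\,n^u\le2^{O(n)}\delta^{2n}n^{\Delta n/2},
\]
where the implied constant depends only on $\Delta$ and $\ell$. Summing over $m$ changes only this constant. On the other hand, there are at least $2^{-O(n)}n^{\Delta n/2}$ labelled $\Delta$-regular graphs \cite{bc}. The theorem follows by taking $\varepsilon$ small enough.
\end{proof}

\begin{corollary}\label{cor:lower}
For fixed $\Delta\ge5$ and $\ell$, almost every $\Delta$-regular graph needs area $\Omega(n^{3-4/\Delta})$ on $\ell$ layers. For fixed $k\ge3$ and $\ell$, some graphs of thickness at most $k$ need area $\Omega(n^{3-2/k})$ on $\ell$ layers. Both bounds hold even if $n/\log n$ wires are allowed to change layers.
\end{corollary}

\begin{proof}
Deleting the wires that change layers leaves a layout of a spanning subgraph with $m\ge\Delta n/2-n/\log n$ edges. Then $3-2n/m\ge3-4/\Delta-O(1/\log n)$, and Theorem~\ref{thm:lower} gives the first bound. For the second, take $\Delta=2k$ and recall that a $2k$-regular graph has thickness at most $k$.
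\end{proof}

Together with Theorems~\ref{thm:planar}, \ref{thm:thickness} and~\ref{thm:degree}, this proves the main results.

When the graph on each layer is prescribed, as in Theorem~\ref{thm:thickness}, the lower bound also holds with a constant independent of $k$. Suppose that all $(n!/2)^k$ sequences of $k$ spanning paths have layouts of area at most $A$, and put $s=6\sqrt{A/n}$. Lemmas~\ref{lem:order} and~\ref{lem:count}, with $\Delta=2$, give $(n!/2)^k\le n!\,(Cs)^{kn}$. Hence $s=\Omega(n^{1-1/k})$ and $A=\Omega(n^{3-2/k})$.

\appendix
\section{Shrinking Nodes to Points}\label{app:points}

\begin{lemma}\label{lem:points}
Suppose that a layout has rectangular nodes and that, on each layer, at most four wires end at any node. Then the same graph has a layout, with the same assignment of layers and at most $100$ times the area, in which every node is a single point.
\end{lemma}

\begin{proof}
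Multiply all coordinates by $10$. For a scaled node $R$, let $R^+$ be the set of grid points at $\ell_\infty$-distance at most $4$ from $R$. The sets $R^+$ are pairwise disjoint. The points at distance $1$, $2$, $3$ and $4$ from $R$ form four disjoint cycles, which we call rings. Choose a point $z\in R$, the same for all layers. Each of the four axis-parallel rays from $z$ meets every ring.

Fix a layer. The only wires that enter $R^+$ are the $d\le4$ wires ending at $R$, and they cross the four rings along disjoint straight segments. Call their points on the outer ring terminals. Deleting fewer than $d$ points other than $z$ leaves a ray, a ring and one of these segments intact, so $z$ stays connected to a terminal within $R^+$. By Menger's theorem, $R^+$ contains $d$ paths from $z$ to the $d$ terminals that share only $z$. Replace the parts of the wires inside $R^+$ by these paths, and replace $R$ by $z$.
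\end{proof}

The lemma applies to Theorem~\ref{thm:planar} for graphs of maximum degree four, and to Theorem~\ref{thm:thickness} whenever each $G_i$ has maximum degree at most four. It also applies to Theorem~\ref{thm:degree}, after the wires of each layer have been distributed over $\Delta+1$ layers by a proper edge colouring.

\end{document}
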